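\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wmax}{w_{\max}}
\newcommand{\Wmin}{w_{\min}}
\newcommand{\cmax}{c_{\max}}
\newcommand{\wbar}{\bar{w}}
\newcommand{\MMC}{\textsf{MMC}}
\newcommand{\Alg}{\texttt{CloseWalk}}

\begin{document}
\title{Approximating Min-Mean-Cycle for low-diameter graphs\\ by closing a lightest walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Altschuler and Parrilo proved that Min-Mean-Cycle can be approximated in near-linear time on graphs of polylogarithmic diameter, with only $O(n)$ working memory. Their proof combines entropic regularization, a convergence theorem for Matrix Balancing, and the rounding of fractional circulations. We give an elementary proof. Take a lightest walk of a prescribed length, close it with a shortest path, and cut the result into cycles: the best of these cycles is near-optimal. The algorithm is deterministic, works with small integers, and saves a logarithmic factor in the runtime.
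\end{abstract}

\section{Introduction}

Consider a strongly connected digraph $G=(V,E,w)$ with $n$ vertices, $m$ edges, and real edge weights of modulus at most $\Wmax := \max_e |w(e)|$. For a cycle $\sigma$, write $\wbar(\sigma)$ for the average weight of its edges. The \emph{Min-Mean-Cycle} problem (\MMC) asks for a cycle attaining
\[
\mu(G) := \min_{\text{cycles } \sigma} \wbar(\sigma).
\]
The problem is a basic primitive for network flows, mean-payoff games, and max-plus algebra.

The classical algorithms for \MMC{} take far more than linear time. Altschuler and Parrilo~\cite{AP} showed that this cost can be avoided if an additive error $\eps$ is allowed and the unweighted diameter $d$ of $G$ is small. Their randomized algorithm takes $O(md^2(\Wmax/\eps)^2\log n)$ time and stores only $O(n)$ numbers besides the input. The purpose of this paper is to prove their theorem from first principles.

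\subsection{Contributions}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro}
A cycle $\sigma$ with $\wbar(\sigma)\le\mu(G)+\eps$ can be found deterministically in $O(md^2(\Wmax/\eps)^2)$ time and $O(n)$ working memory.
\end{theorem}

The proof consists of four short lemmas about walks. It uses no outside result other than breadth-first search.

\paragraph*{Discussion}
\begin{description}
\item \underline{Strength.} Theorem~\ref{thm:main} gives every guarantee of the main theorem of~\cite{AP} (Theorems~1.1 and~6.2 there): the same accuracy, oracle model, memory, and bit-complexity, with a runtime smaller by a factor of $\log n$. The runtime holds in the worst case, so it implies both their expectation bound and their tail bound.\footnote{The tail bound of~\cite{AP} allows an extra factor $\log(1/\alpha)$ for failure probability $\alpha$. As usual, it is understood up to an absolute constant and for $\alpha$ bounded away from $1$.}
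\item \underline{Scope.} We obtain these guarantees with a different algorithm. We make no claim about the Matrix Balancing algorithm of~\cite{AP}, or about practical speed.
\item \underline{Extensions.} Small changes make the runtime near-linear in $d\Wmax/\eps$ (Remark~\ref{rem:fast}) or replace $d\Wmax$ by a weighted diameter (Remark~\ref{rem:weighted}).
\end{description}

\subsection{Approach}

Like~\cite{AP}, we first solve a relaxation and then round. Our relaxation replaces cycles by walks with exactly $k=\Theta(d\Wmax/\eps)$ edges, which need not be closed.

\paragraph*{Step 1: optimization}
A lightest $k$-edge walk has mean weight at most $\mu(G)$, and dynamic programming finds it. The table has $k$ rows of $n$ numbers, which is too much to store. We therefore recompute a row from scratch each time it is needed. This takes $O(mk^2)$ time, which is within the bound to be proved.

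\paragraph*{Step 2: rounding}
Closing the walk takes at most $d$ more edges, so the mean stays below $\mu(G)+O(d\Wmax/k)$. A closed walk splits into cycles, and one of them is at least as good as the whole. A stack performs the splitting while the walk is being generated.

\medskip
This also explains why the analytic tools of~\cite{AP} can be dropped. They serve to produce a flow of total mass one that is nearly optimal, nearly balanced, and quantized. The edge frequencies of a lightest $k$-edge walk have all three properties at once: their cost is at most $\mu(G)$, their total imbalance is at most $2/k$, and they are multiples of $1/k$.

\subsection{Prior work}

\subsubsection{Exact algorithms}
Karp~\cite{Karp} solves \MMC{} in $O(mn)$ time using lightest walks of each length up to $n$; see~\cite{CM} for recovering a cycle from such a walk. For integer weights, Orlin and Ahuja~\cite{OA} achieve $O(m\sqrt n\log(n\Wmax))$. More recently, Bringmann, Cassis, and Fischer~\cite{BCF}, building on~\cite{BNW}, obtained randomized near-linear time for every diameter. Their algorithm relies on scaling and recursive graph decompositions, and we know of no $O(n)$-memory implementation of it.

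\subsubsection{Approximation algorithms}
The proof in~\cite{AP} regularizes a linear program, bounds the duality gap and the conditioning of approximate balancings, and invokes the convergence analysis of the Random Osborne algorithm~\cite{APbal}. It then quantizes, repairs, and decomposes a flow, and finally controls the errors from evaluating exponentials.

The closest antecedents of our argument are due to Zwick and Paterson~\cite{ZP} and Chatterjee et al.~\cite{CHKLR}. They show that lightest $k$-edge walks estimate $\mu(G)$ within $O(n\Wmax/k)$, by removing cycles from a walk until only a simple path is left. The factor $n$ pays for that path. Closing the walk first leaves no path, and costs only $d$ edges.

General results on value iteration give another route to Theorem~\ref{thm:intro}, although to our knowledge their authors do not draw this consequence. Allamigeon, Gaubert, Katz, and Skomra~\cite{AGKS} compute approximate sub- and super-eigenvectors of dynamic programming operators, and Lee and Ryu~\cite{LR} bound the Bellman error of anchored value iteration. To apply either result, one shows that the Bellman operator of $G$ has an eigenvector whose entries differ by $O(d\Wmax)$, invokes the convergence theorem, and converts the resulting vertex potential into a cycle. That route gives the better bound of $O(md\Wmax/\eps)$ arithmetic operations. Ours needs no eigenvector, potential, or convergence theorem. We claim a simpler proof, not the best runtime.

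\subsubsection{Borrowed ideas}
Each ingredient below is standard. The recurrence~\eqref{eq:dp} is Bellman's, as used in~\cite{Karp,ZP}, and removing cycles with a stack appears in~\cite{ZP}. Recomputing rows instead of storing them is a familiar way to backtrack in little memory~\cite{Hir,New}. Repairing imbalance along short paths, estimating $d$ by two searches, and truncating the weights are all done in~\cite{AP}. Our contribution is the observation that these ingredients alone prove the theorem.

\subsection{Roadmap}
\S\ref{sec:prelim} fixes the model and notation. \S\ref{sec:opt} and \S\ref{sec:round} carry out the two steps, and \S\ref{sec:final} combines them.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{AP}, $G$ is strongly connected and is accessed through two constant-time oracles. The \emph{edge oracle} returns the $i$-th incoming or outgoing edge of a given vertex, and the \emph{weight oracle} returns the weight of a given edge. Memory is the count of numbers stored outside these oracles.

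We assume $n\ge2$, so that $1\le d<n\le m$ and every vertex has an outgoing edge. We also assume $0<\eps\le\Wmax$. This loses nothing: every cycle is a solution if $\eps\ge2\Wmax$, and otherwise $\eps$ can be halved.

Breadth-first search takes $O(m)$ time and $O(n)$ memory in this model. Fix a vertex $r$, and let $\tilde d$ be the largest unweighted distance to $r$ plus the largest unweighted distance from $r$. Two searches compute $\tilde d$, and the triangle inequality gives $d\le\tilde d\le2d$.

\paragraph*{Notation}
A \emph{walk} may repeat vertices and edges. It is \emph{closed} if it ends where it starts, and a \emph{cycle} is a nonempty closed walk with no other repeated vertex. For a walk $P$, we write $|P|$ for its number of edges and $w(P)$ for its total weight, both counted with multiplicity, and we set $\wbar(P):=w(P)/|P|$. A \emph{lightest $k$-edge walk} minimizes $w(P)$ over all walks with $|P|=k$, with both endpoints free. We abbreviate $\mu(G)$ to $\mu$.

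\section{Optimization over walks}\label{sec:opt}

We first check that $k$-edge walks give a relaxation of \MMC, and then solve this relaxation in small memory.

\begin{lemma}[Relaxation]\label{lem:relax}
For every $k\ge1$, a lightest $k$-edge walk has weight at most $k\mu$.
\end{lemma}
\begin{proof}
Start at a uniformly random vertex of an optimal cycle and follow the cycle for $k$ steps. Each step uses a uniformly random edge of the cycle, so the expected total weight is $k\mu$.
\end{proof}

\begin{lemma}[Generating a lightest walk]\label{lem:generate}
For every $k\ge1$, the edges of a lightest $k$-edge walk can be generated in order, in $O(mk^2)$ time and $O(n)$ memory.
\end{lemma}
\begin{proof}
Let $x_t(u)$ be the least weight of a $t$-edge walk starting at $u$. Then
\begin{equation}\label{eq:dp}
x_0(u)=0,\qquad x_t(u)=\min_{v\,:\,(u,v)\in E}\big(w(u,v)+x_{t-1}(v)\big).
\end{equation}
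Hence any one vector $x_t$ with $t\le k$ can be computed from scratch in $O(mk)$ time, holding only two vectors at once.

Compute $x_k$ and start at a vertex $v_0$ that minimizes it. For $t=k,k-1,\dots,1$, compute $x_{t-1}$ from scratch and move from the current vertex $u$ along an edge $(u,v)$ attaining the minimum in~\eqref{eq:dp}. This edge has weight $x_t(u)-x_{t-1}(v)$, so the weights of the $k$ edges telescope to $x_k(v_0)$. In all, we compute $k+1$ vectors, at a cost of $O(mk)$ each.
\end{proof}

\section{Rounding a walk to a cycle}\label{sec:round}

We round in two stages: from a walk to a closed walk, and from a closed walk to a cycle.

\begin{lemma}[Closing a walk]\label{lem:close}
Let $P$ be a lightest $k$-edge walk, and let $Q$ be a (possibly empty) path with the fewest edges from the end of $P$ to its start. The closed walk $\Gamma$ formed by $P$ followed by $Q$ satisfies
\[
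\wbar(\Gamma)\le\mu+\frac{2d\Wmax}{k}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:relax} and the bounds $|Q|\le d$ and $\mu\ge-\Wmax$,
\begin{equation}\label{eq:excess}
w(\Gamma)-\mu|\Gamma|=\big(w(P)-k\mu\big)+\sum_{e\in Q}\big(w(e)-\mu\big)\le 2d\Wmax.
\end{equation}
Divide by $|\Gamma|\ge k$.
\end{proof}

\begin{lemma}[Extracting a cycle]\label{lem:extract}
Given the edges of a nonempty closed walk $\Gamma$ one at a time and in order, one can find a cycle $\sigma$ with $\wbar(\sigma)\le\wbar(\Gamma)$ in $O(n+|\Gamma|)$ time and $O(n)$ memory.
\end{lemma}
\begin{proof}
Keep on a stack a simple path from the start $v_0$ of $\Gamma$ to the current vertex, and mark the vertices on it. Initially the stack holds only $v_0$. When an edge $(u,v)$ arrives and $v$ is unmarked, push and mark $v$. If $v$ is marked, the part of the path from $v$ to $u$ forms a cycle together with $(u,v)$. Remove this cycle by popping and unmarking the vertices above $v$, and save it if its mean is the smallest so far.

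Each edge received lies either on the stack's path or in exactly one removed cycle. At the end, the path is a simple path from $v_0$ to $v_0$, so it has no edges. The removed cycles $\sigma_1,\dots,\sigma_j$ therefore partition the edges of $\Gamma$, counted with multiplicity, and
\[
\wbar(\Gamma)=\sum_{i=1}^j\frac{|\sigma_i|}{|\Gamma|}\,\wbar(\sigma_i)\ \ge\ \min_i\wbar(\sigma_i).
\]
Removing, weighing, and saving $\sigma_i$ takes $O(|\sigma_i|)$ time. We store only the stack, the marks, and one cycle.
\end{proof}

\section{Concluding the approximation algorithm}\label{sec:final}

Algorithm~\ref{alg:main} runs the two steps on weights rounded to integers. The walk is never stored: each edge goes to the stack of Lemma~\ref{lem:extract} as soon as it is generated.

\begin{algorithm}[H]
\caption{\Alg: approximating \MMC{} by closing a lightest walk.}\label{alg:main}
\textbf{Input:} Strongly connected digraph $G=(V,E,w)$, accuracy $\eps$\\
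\textbf{Output:} Cycle $\sigma$ with $\wbar(\sigma)\le\mu(G)+\eps$
\begin{algorithmic}[1]
\State Use the weights $c(e):=\lfloor 2w(e)/\eps\rfloor$ below \Comment{Evaluated at each query}
\State $\cmax\gets\max_e|c(e)|$, \ $k\gets2\tilde d\,\cmax$ \Comment{$\tilde d$ as in \S\ref{sec:prelim}}
\State Generate a lightest $k$-edge walk $P$ \Comment{Lemma~\ref{lem:generate}}
\State Continue along a path with the fewest edges to the start of $P$ \Comment{Breadth-first search}
\State \Return the best cycle removed from this closed walk \Comment{Lemma~\ref{lem:extract}}
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main result]\label{thm:main}
Given $G$ through its edge and weight oracles and an accuracy $\eps$, the deterministic algorithm \Alg{} returns a cycle $\sigma$ with $\wbar(\sigma)\le\mu(G)+\eps$. It uses $O(n)$ memory and $O(md^2(\Wmax/\eps)^2)$ arithmetic operations on $O(\log(n\Wmax/\eps))$-bit numbers.
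\end{theorem}
\begin{proof}
Since $\eps\le\Wmax$, we have $1\le\cmax\le3\Wmax/\eps$, and so $1\le k\le12d\Wmax/\eps$.

\underline{Accuracy.} Let $\bar c$ and $\mu_c$ denote the mean weight and the minimum cycle mean for the weights $c$. Lemmas~\ref{lem:close} and~\ref{lem:extract}, applied to $c$, give $\bar c(\sigma)\le\mu_c+2d\cmax/k\le\mu_c+1$. Every edge satisfies $\frac\eps2c(e)\le w(e)\le\frac\eps2(c(e)+1)$, so
\[
\wbar(\sigma)\le\tfrac\eps2\big(\bar c(\sigma)+1\big)\le\tfrac\eps2\mu_c+\eps\le\mu(G)+\eps.
\]

\underline{Runtime and memory.} Computing $\cmax$ and running the three breadth-first searches takes $O(m)$ time. Generating $P$ takes $O(mk^2)$ time, and extracting the cycle takes $O(n+k+d)$ time. The total is $O(mk^2)$, and each part uses $O(n)$ memory.

\underline{Bit-complexity.} The input weights are read only through the truncations $c(e)$. Every number used is an index, a counter, the $c$-weight of a walk with at most $\max(k,n)$ edges, or a product $c(\sigma)|\sigma'|$ formed to compare the means of two cycles. Since $k\le4n\cmax$, all of these are integers of modulus $O(n^2\cmax^2)$.
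\end{proof}

We end with two variants, neither of which is needed for Theorem~\ref{thm:main}.

\begin{remark}[Faster backtracking]\label{rem:fast}
Hirschberg's bisection~\cite{Hir} reduces the runtime to $O(mk\log(2k))$, with $O(n+\log k)$ memory. To generate a lightest $t$-edge walk from $a$ to $b$ with $t\ge2$, compute for every vertex $v$ the least weight of a $\lfloor t/2\rfloor$-edge walk from $a$ to $v$ and of a $\lceil t/2\rceil$-edge walk from $v$ to $b$. Choose $v$ minimizing the sum, discard both vectors, and recurse on the two halves in order. Each level of the recursion costs $O(mk)$ time, and each pending call stores $O(1)$ numbers. For the first call, take $a=v_0$ and find the best endpoint $b$ by one more $k$-step dynamic program.
\end{remark}

\begin{remark}[Weighted diameter]\label{rem:weighted}
As in~\cite{AP}, $d\Wmax$ can be replaced by the diameter $D$ of $G$ under the nonnegative lengths $w(e)-\Wmin$, where $\Wmin:=\min_e w(e)$. Take $Q$ to be a shortest path for these lengths. Since $\mu\ge\Wmin$, the left side of~\eqref{eq:excess} is then at most $D$, so $k=O(1+D/\eps)$ suffices. With Dijkstra's algorithm in place of breadth-first search, the runtime is $O(m(D/\eps)^2+m\log n)$ and the memory is still $O(n)$.
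\end{remark}

\end{document}
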